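\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\cM{\mathcal M}
\newcommand\fm{\mathfrak m}
\newcommand\fq{\mathfrak q}
\newcommand\ff{\mathfrak f}
\newcommand\ev{\operatorname{ev}}
\newcommand\val{\operatorname{val}}
\newcommand\ob{\operatorname{ob}}

\begin{document}
\title{Definite Lagrangians in Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lagrangian $L$ of Maslov class zero in a symplectic Calabi-Yau 4-fold $X$ can have a bounding cochain only if a certain Gromov-Witten series attached to its homology class vanishes. We prove the converse when the intersection form of $L$ is \emph{definite} on the kernel of $H_2(L)\to H_2(X)$. The criterion of Fukaya-Oh-Ohta-Ono covers the case where this kernel is zero. Here it may have any rank, while the statement fails for a single hyperbolic plane.

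As an application, we obtain Arnold's lower bound for the number of intersection points of these Lagrangians with their Hamiltonian images.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $L$ be a closed Lagrangian in a symplectic manifold $(X,\omega)$, and let $\phi$ be a Hamiltonian diffeomorphism with $\phi(L)$ transverse to $L$. Arnold's intersection problem asks when
\begin{equation}\label{eq:arnold}
\#\big(L\cap\phi(L)\big)\ \geq\ \sum_i b_i(L).
\end{equation}
Floer \cite{Flo} proved \eqref{eq:arnold} when $\pi_2(X,L)=0$. In general, holomorphic discs with boundary on $L$ prevent the Floer differential from squaring to zero. Fukaya-Oh-Ohta-Ono \cite{FOOO} organized these discs into a curved $A_\infty$ algebra. The Lagrangian is \emph{unobstructed} if the curvature can be removed by a \emph{bounding cochain}, and Floer cohomology is then defined.

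It is difficult to decide whether a given Lagrangian is unobstructed. The main general criteria use either the injectivity of $H_*(L)\to H_*(X)$ in the relevant degrees \cite[Sect.~3.8]{FOOO}, or additional geometry such as an anti-symplectic involution \cite{FOOO17,Sol} or a holomorphic structure on $L$ \cite{SV}. In this paper we give a topological criterion for Lagrangians of dimension $4$.

\subsection{Unobstructedness}
Throughout, $(X,\omega)$ is a closed symplectic manifold of real dimension $8$, and $L\subset X$ is a closed, connected, oriented, embedded Lagrangian with a relative spin structure. We assume that the Maslov homomorphism $H_2(X,L;\Z)\to\Z$ vanishes. In particular, $c_1(X)=0$ in $H^2(X;\R)$.

For $0\neq A\in H_2(X;\Z)$, let $n_A(L)\in\Q$ be the one-pointed genus zero Gromov-Witten invariant of class $A$ with insertion $\mathrm{PD}[L]$. Consider the Novikov series
\[
w_L:=\sum_{A}\epsilon(A)\,n_A(L)\,T^{\omega(A)},\qquad
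g_L:=\sum_{A}\epsilon(A)\,n_A(L)\,T^{\omega(A)}\cdot A,
\]
with coefficients in $\R$ and $H_2(X;\R)$, respectively. Here $\epsilon(A)=\pm1$ is the orientation sign in Theorem \ref{thm:kuranishi}(3). Both series vanish if $(X,\omega)$ is deformation equivalent to a K\"ahler manifold without rational curves. This includes $\TT^8$, $\TT^4\times K3$, $K3\times K3$, and hyperk\"ahler 4-folds.

The vanishing of $g_L$ is necessary for unobstructedness. By \cite[Sect.~3.8]{FOOO}, it is sufficient when the space
\[
K_L:=\Big\{\alpha\in H^2(L;\R):\ \int_L\alpha\cup\gamma|_L=0\ \text{ for all }\gamma\in H^2(X;\R)\Big\}
\]
is zero. Under Poincar\'e duality, $K_L$ is the kernel of $H_2(L;\R)\to H_2(X;\R)$. We call a subspace of $H^2(L;\R)$ \emph{definite} if $\int_L\alpha^2\neq0$ for each of its non-zero elements $\alpha$. Our main result solves the obstruction problem whenever $K_L$ is definite.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
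Assume that $K_L$ is definite. Then $L$ is unobstructed if and only if $g_L=0$. In that case, every $b\in H^1(L;\Lambda_+)$ is a bounding cochain.
\end{theorem}

The proof shows that, when $g_L=0$, the leading coefficient of the curvature lies in $K_L$ and has square zero. This coefficient is a \emph{real} cohomology class, so definiteness forces it to vanish.

The space $K_L$ is definite whenever the image of $H^2(X;\R)$ contains a maximal positive definite subspace of $H^2(L;\R)$. For instance, this holds if $b^+(L)=0$, or if $b^+(L)=1$ and some class on $X$ has positive square on $L$. When all of $H^2(L;\R)$ is definite, the obstruction appears at exactly half the valuation of $w_L$ (Proposition \ref{prop:half}).

\subsection{Lagrangian intersections}
Since every element of degree one is a bounding cochain, the Floer differential vanishes.

\begin{theorem}[Theorem \ref{thm:arnold}]\label{intro:arnold}
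Assume that $K_L$ is definite and $g_L=0$. Then the Floer cohomology of $L$, for any bounding cochain, is $H^*(L;\Lambda_0)$. In particular, \eqref{eq:arnold} holds.
\end{theorem}

\begin{example}[Examples \ref{ex:kummer}, \ref{ex:hyperbolic}]
For each $m\geq1$ there is a Lagrangian
\[
L_m\cong \TT^4\,\#\,16m^4\,\overline{\C\mathbb P}{}^2\ \subset\ \TT^4\times K3
\]
for which $K_{L_m}$ is negative definite of rank $16m^4-16$. Both theorems apply to every Lagrangian embedding in the same homotopy class.

On the other hand, there is a Lagrangian $S^2\times\TT^2\subset\TT^8$ with $g_L=0$ and $K_L$ a hyperbolic plane which is obstructed and displaceable. Hence definiteness cannot be dropped from either theorem.
\end{example}

\subsection{Symmetries}
Some indefinite cases can be treated using symmetries.

\begin{theorem}[Theorem \ref{thm:symmetry}]\label{intro:symmetry}
Assume that $b_1(L)=0$ and $g_L=0$. Let $\Gamma$ be a group of symplectomorphisms of $X$ preserving $L$, its orientation, and its relative spin structure. If the invariant subspace $K_L^\Gamma$ is definite, then $L$ is unobstructed.
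\end{theorem}

Beyond this, we do not decide which Lagrangians with indefinite or degenerate $K_L$ are unobstructed. Our argument is also specific to $\dim L=4$.

\subsection{Related work}
We quote the analytic foundations from \cite{FOOO,Fuk10,FOOO20}; the statements we use are Theorems \ref{thm:kuranishi} and \ref{thm:canonical}. The relation between discs without boundary marked points and spheres meeting $L$ is also known. It appears in \cite[Sect.~3.8]{FOOO} and in Fukaya's work on Calabi-Yau 3-folds \cite{Fuk11}. Solomon-Tukachinsky \cite{ST} write it as a quadratic structure equation, under a regularity assumption on the moduli spaces. Proposition \ref{prop:identities} is a form of this equation. Our contribution is its use, together with the intersection form of $L$, to remove the obstruction in middle degree.

For sheaves on Calabi-Yau 4-folds, the isotropy of obstructions underlies the virtual cycles of Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT}. The technique of combining isotropy with linear conditions from the ambient space appears, for sheaves, in Bae-Kool-Park \cite{BKP}. The kernel of their semi-regularity map plays the role of $K_L$.

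\subsection{Notation and conventions}
\begin{itemize}
\item The Novikov ring $\Lambda_0$ consists of series $\sum a_iT^{\lambda_i}$ with $a_i\in\R$, $\lambda_i\geq0$, and $\lambda_i\to\infty$. Its maximal ideal is $\Lambda_+$ and its fraction field is $\Lambda$.
\item For a non-zero series $x$, the smallest exponent is $\val(x)$, and the corresponding coefficient is the \emph{leading coefficient}. We set $\val(0)=\infty$.
\item The shifted degree of $x$ is $|x|'=|x|-1$. Our $A_\infty$ algebras may be curved, and signs follow \cite{FOOO,Fuk10}.
\item The pairing $\langle x,y\rangle$ is $\int_Lx\wedge y$, up to a sign depending on degrees. An $A_\infty$ structure is \emph{cyclic} if, for $k\geq1$,
\[
\langle\fm_k(x_1,\dots,x_k),x_0\rangle=(-1)^{|x_0|'(|x_1|'+\dots+|x_k|')}\langle\fm_k(x_0,\dots,x_{k-1}),x_k\rangle.
\]
\item For $b$ of degree one with coefficients in $\Lambda_+$, we write
\[
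\fm_0^b:=\sum_{k\geq0}\fm_k(b^{\otimes k}),\qquad \fm_1^b(x):=\sum_{i,j\geq0}\fm_{i+j+1}(b^{\otimes i},x,b^{\otimes j}).
\]
\end{itemize}

\section{Fukaya algebras}

In this section, we collect the results on holomorphic discs that we need. The Maslov homomorphism vanishes, so all algebras are $\Z$-graded with $T$ in degree zero.

\subsection{Moduli spaces of discs}
Fix a compatible almost complex structure on $X$ and a number $E>0$. For $\beta\in H_2(X,L;\Z)$, let $\cM_{\ell,k}(\beta)$ be the moduli space of stable discs of class $\beta$ with $\ell$ interior marked points and $k$ cyclically ordered boundary marked points. Its virtual dimension is $1+2\ell+k$. For $k=0$, the compactification includes configurations whose boundary circle has shrunk to a point of $L$. Let $\cM^{\mathrm{cl}}_\ell(A)$ be the moduli space of genus zero stable maps of class $A$ with $\ell$ marked points.

\begin{theorem}[{\cite[Sect.~3.8, 7.4.1, Ch.~8]{FOOO}, \cite[Sect.~3--5]{Fuk10}}]\label{thm:kuranishi}
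The spaces $\cM_{\ell,k}(\beta)$ with $\ell\leq1$, $k\geq0$, and $\omega(\beta)<E$ carry oriented Kuranishi structures and transverse continuous families of multisections with the following properties.
\begin{enumerate}
\item For $k\geq1$, these data are invariant under cyclic permutation of the boundary marked points, and the boundary evaluation map $\ev_0$ is submersive on the zero sets.
\item For $k\geq1$, the boundary is the union of the fibre products over $L$ which parametrize two discs joined at a boundary node. The data restrict to the fibre product data.
\item For $k=0$ and $\omega(\beta)>0$, the boundary is the union of
\begin{equation}\label{eq:discs}
\Bigg(\bigsqcup_{\substack{\beta_1+\beta_2=\beta\\ \ell_1+\ell_2=\ell}}\cM_{\ell_1,1}(\beta_1)\times_L\cM_{\ell_2,1}(\beta_2)\Bigg)\Big/\,\Z_2
\end{equation}
and
\begin{equation}\label{eq:spheres}
\bigsqcup_{A\mapsto\beta}\cM^{\mathrm{cl}}_{\ell+1}(A)\times_XL.
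\end{equation}
On \eqref{eq:discs}, the data are the fibre product data, and the orientation is the fibre product orientation up to a universal sign. On \eqref{eq:spheres}, the boundary orientation differs from the standard one by a sign $\epsilon(A)$, which is independent of $\ell$.
\end{enumerate}
\end{theorem}

Integration over these spaces satisfies Stokes' formula and the composition formula for fibre products \cite{FOOO20}.

\subsection{The de Rham model}
Fix a closed real 2-form $\gamma$ on $X$. For $\ell\in\{0,1\}$, integration along $\ev_0:\cM_{\ell,k+1}(\beta)\to L$ defines operations on real differential forms,
\[
\fq_{\ell,k,\beta}(x_1,\dots,x_k):=\pm(\ev_0)_*\big((\ev_{\mathrm{int}}^*\gamma)^{\ell}\wedge\ev_1^*x_1\wedge\dots\wedge\ev_k^*x_k\big).
\]
In the unstable cases, one sets $\fq_{0,0,0}=0$ and $\fq_{0,1,0}=\pm d$. Constant discs give
\begin{equation}\label{eq:constant}
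\fq_{1,0,0}=\pm\gamma|_L.
\end{equation}
Let $t$ be a variable of degree zero with $t^2=0$. By Theorem \ref{thm:kuranishi}(1),(2), the operations
\begin{equation}\label{eq:bulk}
\widetilde\fm_k:=\sum_\beta T^{\omega(\beta)}\big(\fq_{0,k,\beta}+t\,\fq_{1,k,\beta}\big)
\end{equation}
form a cyclic $A_\infty$ structure on $\Omega^*(L)\otimes(\Lambda_0/T^E)[t]/(t^2)$. Indeed, the $A_\infty$ relations are Stokes' formula for the boundary in (2), see \cite[Sect.~3.8]{FOOO} and \cite{Fuk10,ST}. The reduction of \eqref{eq:bulk} modulo $t$ is independent of $\gamma$. We call it the \emph{de Rham model modulo $T^E$}.

\subsection{The canonical model}

\begin{theorem}[\cite{FOOO,Fuk10}]\label{thm:canonical}
There is a unital cyclic filtered $A_\infty$ structure $\{\fm_k\}$ on $H^*(L;\Lambda_0)$, with $\fm_0\equiv0$ and $\fm_1\equiv0$ modulo $\Lambda_+$, which has the following properties.
\begin{enumerate}
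\item For every $E$, there is a filtered $A_\infty$ homomorphism $\{\ff_k\}$ modulo $T^E$ to the de Rham model. Modulo $\Lambda_+$, we have $\ff_0\equiv0$, and $\ff_1$ sends each class to a closed form representing it.
\item A symplectomorphism $\psi$ preserving $L$, its orientation, and its relative spin structure induces a filtered $A_\infty$ automorphism whose linear part is $\psi^*$ modulo $\Lambda_+$.
\item If $b\in H^1(L;\Lambda_+)$ satisfies $\fm_0^b=0$, then $(\fm_1^b)^2=0$. Its cohomology $HF(L,b)$ satisfies
\[
\#\big(L\cap\phi(L)\big)\geq\dim_\Lambda\big(HF(L,b)\otimes_{\Lambda_0}\Lambda\big)
\]
for every Hamiltonian diffeomorphism $\phi$ with $\phi(L)$ transverse to $L$.
\end{enumerate}
\end{theorem}

\begin{definition}
The \emph{obstruction map} of $L$ is
\[
\ob:H^1(L;\Lambda_+)\to H^2(L;\Lambda_+),\qquad b\mapsto\fm_0^b.
\]
A zero of $\ob$ is a \emph{bounding cochain}, and $L$ is \emph{unobstructed} if one exists.
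\end{definition}

\section{Obstruction classes}

In this section, we show that the leading coefficient of $\ob(b)$ satisfies one quadratic equation and a system of linear equations. No assumption on the intersection form is made here.

\subsection{Two identities}
For $a\in\Omega^1(L)\otimes(\Lambda_+/T^E\Lambda_0)$, write the curvature of the structure \eqref{eq:bulk} as
\[
\widetilde\fm_0^a=F(a)+t\,G_\gamma(a),\qquad F(a),\,G_\gamma(a)\in\Omega^2(L)\otimes(\Lambda_0/T^E).
\]
Thus $F(a)$ is the curvature in the de Rham model. By \eqref{eq:constant},
\begin{equation}\label{eq:G}
G_\gamma(a)\equiv\pm\gamma|_L\mod\Lambda_+.
\end{equation}

\begin{proposition}[cf.~{\cite[Sect.~2]{ST}}]\label{prop:identities}
For every $a$ as above, we have
\[
\int_LF(a)\wedge F(a)\equiv\pm2\,w_L,\qquad\int_LG_\gamma(a)\wedge F(a)\equiv\pm\gamma(g_L)\mod T^E.
\]
\end{proposition}

\begin{proof}
The two integrals are, up to constant factors, the coefficients of $t^0$ and $t^1$ in $\langle\widetilde\fm_0^a,\widetilde\fm_0^a\rangle$. By Lemma \ref{lem:constant} below, we may therefore assume that $a=0$.

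Fix $\beta$ with $0<\omega(\beta)<E$. The space $\cM_{0,0}(\beta)$ has virtual dimension one. By Stokes' formula, the integral of the function $1$ over its boundary is zero. We compute the contribution of \eqref{eq:discs} by the composition formula. The contribution of \eqref{eq:spheres} is a sum of Gromov-Witten invariants. This gives
\begin{equation}\label{eq:stokes0}
\pm\frac12\sum_{\beta_1+\beta_2=\beta}\int_L\fq_{0,0,\beta_1}\wedge\fq_{0,0,\beta_2}+\sum_{A\mapsto\beta}\epsilon(A)\,n_A(L)=0.
\end{equation}

Next, $\cM_{1,0}(\beta)$ has virtual dimension three. Apply Stokes' formula to the closed 2-form $\ev_{\mathrm{int}}^*\gamma$. In \eqref{eq:discs}, the group $\Z_2$ now exchanges the terms $(\ell_1,\ell_2)=(1,0)$ and $(0,1)$. The integral over \eqref{eq:spheres} is computed by the divisor axiom for closed Gromov-Witten invariants. Hence
\begin{equation}\label{eq:stokes1}
\pm\sum_{\beta_1+\beta_2=\beta}\int_L\fq_{1,0,\beta_1}\wedge\fq_{0,0,\beta_2}+\sum_{A\mapsto\beta}\epsilon(A)\,n_A(L)\,\gamma(A)=0.
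\end{equation}

The signs $\pm$ in \eqref{eq:stokes0} and \eqref{eq:stokes1} are independent of $\beta$. Multiply both equations by $T^{\omega(\beta)}$ and sum over $\beta$. There are no terms of energy zero to add, because $\fq_{0,0,0}=0$. We obtain the two identities for $a=0$.
\end{proof}

It remains to justify the reduction to $a=0$.

\begin{lemma}\label{lem:constant}
The element $\langle\widetilde\fm_0^a,\widetilde\fm_0^a\rangle$ is independent of $a$.
\end{lemma}

\begin{proof}
Let $c$ have degree one and coefficients in $\Lambda_+$. Since $|c|'=0$, the $A_\infty$ relations with all inputs equal to $c$ sum to
\begin{equation}\label{eq:bianchi}
\widetilde\fm_1^c(\widetilde\fm_0^c)=0.
\end{equation}
For the same reason, cyclic symmetry gives
\[
\langle\widetilde\fm_{i+j+1}(c^{\otimes i},x,c^{\otimes j}),y\rangle=(-1)^{|x|'|y|'}\langle\widetilde\fm_{i+j+1}(c^{\otimes j},y,c^{\otimes i}),x\rangle.
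\]
Summing over $i$ and $j$, we find
\begin{equation}\label{eq:adjoint}
\langle\widetilde\fm_1^c(x),y\rangle=(-1)^{|x|'|y|'}\langle\widetilde\fm_1^c(y),x\rangle.
\end{equation}

Now take $c=sa$ with $s\in\R$. Modulo $T^E$, the curvature $\widetilde\fm_0^{sa}$ is a polynomial in $s$, with derivative $\widetilde\fm_1^{sa}(a)$. The pairing is symmetric on 2-forms, so \eqref{eq:adjoint} and \eqref{eq:bianchi} yield
\[
\frac{d}{ds}\langle\widetilde\fm_0^{sa},\widetilde\fm_0^{sa}\rangle
=2\langle\widetilde\fm_1^{sa}(a),\widetilde\fm_0^{sa}\rangle
=2\langle\widetilde\fm_1^{sa}(\widetilde\fm_0^{sa}),a\rangle=0.\qedhere
\]
\end{proof}

\subsection{Leading coefficients}

\begin{proposition}\label{prop:leading}
Let $b\in H^1(L;\Lambda_+)$.
\begin{enumerate}
\item If $\ob(b)=0$, then $w_L=0$ and $g_L=0$.
\item Suppose that $\ob(b)\neq0$ has valuation $\lambda$ and leading coefficient $o\in H^2(L;\R)$. Then, for every $\gamma\in H^2(X;\R)$,
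\begin{align*}
\pm2\,w_L&=T^{2\lambda}\int_Lo^2+(\text{terms of exponent}>2\lambda),\\
\pm\gamma(g_L)&=T^{\lambda}\int_L\gamma|_L\cup o+(\text{terms of exponent}>\lambda).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $E>0$, let $\ff$ be as in Theorem \ref{thm:canonical}(1), and put $a:=\sum_{k\geq0}\ff_k(b^{\otimes k})$. This is a 1-form with coefficients in $\Lambda_+$. The equations of an $A_\infty$ homomorphism, with all inputs equal to $b$, sum to
\begin{equation}\label{eq:transfer}
F(a)\equiv\sum_{i,j\geq0}\ff_{i+j+1}\big(b^{\otimes i},\ob(b),b^{\otimes j}\big)\mod T^E.
\end{equation}

(1) If $\ob(b)=0$, then $F(a)=0$. By Proposition \ref{prop:identities}, $w_L$ and $\gamma(g_L)$ vanish modulo $T^E$. This holds for all $E$ and $\gamma$.

(2) Take $E>2\lambda$. Since $\val(b)>0$, the terms of \eqref{eq:transfer} with $i+j>0$ have valuation greater than $\lambda$. Hence
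\[
F(a)=T^\lambda\eta+(\text{terms of exponent}>\lambda)
\]
for a closed form $\eta$ representing $o$. Substitute this and \eqref{eq:G} into Proposition \ref{prop:identities}.
\end{proof}

\begin{corollary}\label{cor:isotropic}
Assume that $g_L=0$. If $\ob(b)\neq0$, then its leading coefficient $o$ satisfies
\[
o\in K_L\qquad\text{and}\qquad\int_Lo^2=0.
\]
\end{corollary}

\begin{proof}
Pairing $g_L$ with $[\omega]$ gives $T\frac{d}{dT}w_L$. All exponents of $w_L$ are positive, so $g_L=0$ implies $w_L=0$. Now apply Proposition \ref{prop:leading}(2).
\end{proof}

\section{Definite Lagrangians}

In this section, we prove the theorems of the introduction and work out the examples.

\subsection{Bounding cochains}

\begin{theorem}\label{thm:main}
Assume that $K_L$ is definite. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is unobstructed;
\item[(ii)] $g_L=0$;
\item[(iii)] every $b\in H^1(L;\Lambda_+)$ is a bounding cochain.
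\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:leading}(1) gives (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(i) follows by taking $b=0$. Assume (ii). If $\ob(b)\neq0$ for some $b$, then its leading coefficient is a non-zero class in $K_L$ of square zero, by Corollary \ref{cor:isotropic}. This contradicts definiteness, so (iii) holds.
\end{proof}

When the whole intersection form is definite, the scalar series $w_L$ determines the energy of the obstruction.

\begin{proposition}\label{prop:half}
Assume that $H^2(L;\R)$ is definite. Then
\[
\val(\ob(b))=\tfrac12\val(w_L)\qquad\text{for all }b\in H^1(L;\Lambda_+).
\]
In particular, $L$ is unobstructed if and only if $w_L=0$.
\end{proposition}

\begin{proof}
If $\ob(b)=0$, both sides are infinite by Proposition \ref{prop:leading}(1). Otherwise the leading coefficient of $\ob(b)$ has non-zero square, and the claim follows from the first formula in Proposition \ref{prop:leading}(2).
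\end{proof}

\begin{theorem}\label{thm:symmetry}
Assume that $b_1(L)=0$ and $g_L=0$. Let $\Gamma$ be a group of symplectomorphisms of $X$ preserving $L$, its orientation, and its relative spin structure. If $K_L^\Gamma$ is definite, then $L$ is unobstructed.
\end{theorem}

\begin{proof}
Suppose that $\fm_0=\ob(0)$ is non-zero, with leading coefficient $o$. For $\psi\in\Gamma$, let $\{\mathfrak h_k\}$ be the automorphism of Theorem \ref{thm:canonical}(2). Its constant term $\mathfrak h_0$ lies in $H^1(L;\Lambda_+)=0$. The homomorphism equation without inputs therefore reads $\mathfrak h_1(\fm_0)=\fm_0$. Comparing leading coefficients gives $\psi^*o=o$. By Corollary \ref{cor:isotropic}, $o$ is a non-zero class of square zero in $K_L^\Gamma$, a contradiction.
\end{proof}

For example, let $L\cong S^2\times S^2$ with its spin structure, and assume that $g_L=0$. If a symplectomorphism preserving $L$ exchanges the two standard generators of $H^2(L)$, then the invariant classes are the multiples of a class of square $\pm2$. Hence $L$ is unobstructed.

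\subsection{Floer cohomology}

\begin{theorem}\label{thm:arnold}
Assume that $K_L$ is definite and $g_L=0$. Then $\fm_1^b=0$ for every $b\in H^1(L;\Lambda_+)$. Consequently $HF(L,b)=H^*(L;\Lambda_0)$, and \eqref{eq:arnold} holds.
\end{theorem}

\begin{proof}
The differential $\fm_1^b$ raises degrees by one. It vanishes on $H^0$ by unitality.

Let $c\in H^1(L;\Lambda_+)$. By Theorem \ref{thm:main}, we have $\ob(b+sc)=0$ for all $s\in\R$. Modulo any power of $T$, this is a polynomial identity in $s$. Its linear term gives $\fm_1^b(c)=0$. Since $H^2(L;\Lambda_0)$ is torsion free, $\fm_1^b$ vanishes on all of $H^1(L;\Lambda_0)$.

The canonical model is cyclic, so \eqref{eq:adjoint} holds for $\fm_1^b$. Up to sign, the components $H^2\to H^3$ and $H^3\to H^4$ are thus the Poincar\'e adjoints of the components $H^1\to H^2$ and $H^0\to H^1$. They vanish as well. The inequality follows from Theorem \ref{thm:canonical}(3).
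\end{proof}

\subsection{Examples}
We first show that definite spaces $K_L$ of arbitrarily large rank occur.

\begin{example}\label{ex:kummer}
Let $B$ be an abelian surface and $S$ its Kummer surface. Let $\widetilde B$ be the blow-up of $B$ at its 2-torsion points, and let $\pi:\widetilde B\to S$ be the double cover, branched along the sixteen $(-2)$-curves $C_1,\dots,C_{16}$. Choose holomorphic symplectic forms $\sigma_B$ and $\sigma_S$ with the same pullback to $\widetilde B$.

For $m\geq1$, let $L_m$ be the blow-up of $B$ at its $16m^4$ points of order dividing $2m$. Multiplication by $m$ lifts to an \'etale map $[m]:L_m\to\widetilde B$. Consider
\[
j=(\text{blow-down},\ \pi\circ[m]):L_m\to X:=B\times S.
\]
The first component is an embedding away from the exceptional curves, and it sends distinct exceptional curves to distinct points. Along such a curve, the kernel of its differential is the tangent line of the curve. The second component maps each exceptional curve isomorphically onto some $C_i$. Hence $j$ is an embedding.

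We have $j^*(m^2\sigma_B-\sigma_S)=0$, so $L_m$ is Lagrangian for
\[
\omega:=\operatorname{Re}(m^2\sigma_B-\sigma_S).
\]
After hyperk\"ahler rotation, $\omega$ is a product of K\"ahler forms on a complex torus and a K3 surface. Therefore $c_1(X)=0$ and all $n_A$ vanish. The remaining hypotheses are verified as follows.
\begin{itemize}
\item The map $H_1(L_m;\Z)\to H_1(X;\Z)$ is injective. Hence $H_2(X;\Z)$ surjects onto $H_2(X,L_m;\Z)$, and the Maslov homomorphism vanishes.
\item The class $\delta=\frac12\sum_iC_i$ is integral. Its pullback to $L_m$ is the sum of the exceptional curves, which is the canonical class. Thus $w_2(L_m)$ is restricted from $X$, and $L_m$ is relatively spin.
\item The kernel of $j_*$ on $H_2(L_m;\R)$ lies in the span of the exceptional curves, so it is negative definite. The $C_i$ are linearly independent, so this kernel has rank $16m^4-16$.
\end{itemize}
These properties depend only on the homotopy class of $j$ and the deformation class of $\omega$. Let $L'$ be the image of any embedding homotopic to $j$ which is Lagrangian for a symplectic form deformation equivalent to $\omega$. By Theorems \ref{thm:main} and \ref{thm:arnold}, $L'$ is unobstructed, and
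\[
\#\big(L'\cap\phi(L')\big)\geq16m^4+16
\]
whenever $\phi$ is Hamiltonian and the intersection is transverse. The intersection number alone gives the bound $16m^4$. The holomorphic Lagrangian $j(L_m)$ itself falls under \cite{SV}, but $L'$ is not required to be holomorphic.
\end{example}

Finally, we show that one hyperbolic plane is enough to make both conclusions fail.

\begin{example}\label{ex:hyperbolic}
Ekholm-Eliashberg-Murphy-Smith \cite{EEMS} constructed a Lagrangian embedding $S^1\times S^2\subset\R^6$ with vanishing Maslov class. Rescale it into a displaceable ball $U$ in the standard torus $\TT^6$, and take its product with a linear circle in $\TT^2$. The result is a spin Lagrangian
\[
L\cong S^2\times\TT^2\subset\TT^8
\]
with vanishing Maslov class, which is displaceable by a Hamiltonian isotopy. We have $g_L=0$ because $\pi_2(\TT^8)=0$. Since $L\subset U\times S^1$, the map $H_2(L)\to H_2(\TT^8)$ is zero. Thus $K_L=H^2(L;\R)$ is a hyperbolic plane.

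Inequality \eqref{eq:arnold} fails for $L$. Moreover, $L$ is obstructed. If it had a bounding cochain $b$, the unit would define a non-zero class in $HF(L,b)\otimes\Lambda$, since the complex vanishes in negative degrees. By Theorem \ref{thm:canonical}(3), this contradicts displaceability.
\end{example}

\end{document}
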